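# Reflection length and fixed space codimension in arithmetic reflection groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carter's lemma identifies reflection length with fixed space codimension in a finite Coxeter group. The two functions can be arbitrarily far apart in finite complex reflection groups and in infinite Coxeter groups. We show that they differ by a bounded amount in the reflection group of any orthogonal, symplectic or cyclotomic Hermitian lattice containing three hyperbolic planes, with a bound independent of the lattice. For even unimodular lattices and elements of large codimension the difference is at most $6$, and it can be at least $4$. We also give explicit conditions under which the two functions are equal, and we determine the even unimodular lattices of rank at least six for which the difference is bounded.

## 1. Introduction

Let $W$ be a linear group generated by a set $R$ of transformations, each fixing a hyperplane pointwise. An element $w$ has a *reflection length* $\ell_R(w)$, the least number of elements of $R$ whose product is $w$. It also has a *fixed space codimension* $\operatorname{cdf}(w)$, which is the dimension of $\operatorname{Mov}(w)=\operatorname{im}(1-w)$. Both functions are subadditive, and $\operatorname{cdf}\le\ell_R$.

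Equality holds in finite real reflection groups [Car] and in $G(m,1,n)$, but in no other irreducible finite complex reflection group [FG]. By Shi's formula [Shi], the difference reaches $n-2$ in $G(n,n,n)$. Lewis and Wang [LW] compared the partial orders defined by the two functions and determined when their lower intervals agree in $G(m,p,n)$.

Among infinite groups, Scherk [Sch] showed that the difference is $0$ or $2$ in the orthogonal group over a field of characteristic not $2$. In affine Coxeter groups it grows with the rank [LMPS], and in every other infinite irreducible Coxeter group it is unbounded [Dus].

This paper treats arithmetic reflection groups. Fix a root of unity $q$ and put $\mathcal O=\mathbb Z[q]$. A *$q$-lattice* is a free $\mathcal O$-module $L$ of finite rank with a nondegenerate $\mathcal O$-valued sesquilinear pairing, conjugate-linear in the first variable, such that $\langle y,x\rangle=-q\,\overline{\langle x,y\rangle}$. A *root* is a primitive vector $\alpha$ with $\langle\alpha,\alpha\rangle=1-q$. It defines the isometry
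$$t_\alpha(x)=x-\langle\alpha,x\rangle\,\alpha .$$
Let $R$ be the set of these maps and $W(L)$ the group they generate. They are the Picard–Lefschetz transformations: orthogonal reflections if $q=-1$, symplectic transvections if $q=1$, and complex reflections with eigenvalue $q$ otherwise. We call them all reflections, and we do not adjoin their inverses to $R$.

The *hyperbolic plane* $H$ has a basis $u,v$ with $\langle u,u\rangle=\langle v,v\rangle=0$ and $\langle u,v\rangle=1$. We write $H^k$ for an orthogonal sum of $k$ copies.

For $q=-1$, theorems of C. T. C. Wall [CW] and Kneser [Kne] identify $W(L)$ for most indefinite lattices. For example, if $L$ is even and unimodular, contains $H^2$ and has rank at least $6$, then $W(L)$ has index $2$ in $O(L)$. These theorems do not count the reflections needed. The closest quantitative results we know bound the conjugacy diameters of special linear and symplectic groups by multiples of the rank [KLM, Tro]. Our main result determines the length of each element up to an additive constant.

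**Theorem 1.1.** *For every root of unity $q$ there is a constant $c_q$ such that, for every $q$-lattice $L$ containing $H^3$ and every $w\in W(L)$,*
$$\operatorname{cdf}(w)\le \ell_R(w)\le \operatorname{cdf}(w)+c_q .$$

An *even lattice* is a $(-1)$-lattice on which $Q(x)=\frac12\langle x,x\rangle$ takes integer values. Here $\ell_R\equiv\operatorname{cdf}\pmod 2$, and we can say more.

**Theorem 1.2.** *Let $L$ be an even lattice containing $H^3$, and let $w\in W(L)$.*

1. *We have $\ell_R(w)\le\max\{\operatorname{cdf}(w)+12,\,158\}$.*
2. *If $L$ is unimodular, then $\ell_R(w)\le\max\{\operatorname{cdf}(w)+6,\,158\}$.*
3. *Scherk's bound fails over $\mathbb Z$: for every even $r\ge4$, some element of $W(H^r)$ has codimension $r$ and length at least $r+4$.*

**Theorem 1.3.** *Let $L$ be an even lattice and let $w\in W(L)$ have $\operatorname{cdf}(w)\ge157$. Suppose that the pairing on $\operatorname{Mov}(w)$ has at least five positive and five negative squares. Suppose also that, modulo every prime, the characteristic polynomial of $w$ has at least $15$ roots other than $\pm1$, counted with multiplicity in an algebraic closure. Then $\ell_R(w)=\operatorname{cdf}(w)$.*

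**Theorem 1.4.** *Let $L$ be an even unimodular lattice of rank at least $6$. On $W(L)$, the difference $\ell_R-\operatorname{cdf}$ is zero if $L$ is definite, unbounded if $L$ has Witt index $1$, and bounded by an absolute constant otherwise.*

In Section 2 we encode isometries by non-symmetric forms, so that reflection factorizations become bases with unitriangular Gram matrix. Section 3 contains the main construction. We build such a basis one vector at a time, until a single matrix in $\mathrm{SL}_3(\mathcal O)$ is left as an obstruction. We then remove the obstruction, without adding any vectors, by revising the earlier choices. The upper bounds and Theorem 1.3 are deduced in Section 4. Section 5 shows how far the constants and hypotheses can be improved, and Section 6 returns to the two partial orders of [LW].

## 2. Background

### 2.1. Arithmetic preliminaries

Let $K$ be the fraction field of $\mathcal O$, and write $A^*$ for the conjugate transpose of $A$. A vector in a finitely generated projective module is *primitive* if it is nonzero modulo every maximal ideal. Equivalently, some linear functional takes the value $1$ on it. Since $\mathcal O$ is a Dedekind domain, stably free modules are free, and every projective module of rank at least $2$ contains a primitive vector.

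If $q\ne1$, the ideal $(1-q)$ is prime or equal to $\mathcal O$. In that case every vector with $\langle\alpha,\alpha\rangle=1-q$ is automatically primitive.

**Theorem 2.1** (Carter–Keller [CK1, CK2]). *There is an integer $\nu=\nu(\mathcal O)$ such that every element of $\mathrm{SL}_3(\mathcal O)$ is a product of at most $\nu$ elementary matrices. For $\mathcal O=\mathbb Z$ one may take $\nu=48$.*

We also need a standard stable range argument.

**Lemma 2.2.** *Let $F$ be a free module, $\Lambda$ a submodule and $x\in F$. Suppose that the image of $\mathcal Ox+\Lambda$ in $F/\mathfrak pF$ has dimension at least $2$ for every prime $\mathfrak p$. Then $x+\Lambda$ contains a primitive vector.*

*Proof.* The image of $\Lambda$ is nonzero modulo every prime. Fix a prime $\mathfrak p_0$ and move $x$ within its coset so that it is nonzero modulo $\mathfrak p_0$. By the Chinese remainder theorem, some $y\in\Lambda$ is independent of $x$ modulo $\mathfrak p_0$ and nonzero modulo each of the finitely many primes at which $x$ vanishes.

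Then $x\wedge y\neq0$, so $x$ and $y$ are independent modulo all but finitely many primes. At each remaining prime, $x$ or $x+y$ is nonzero. A second use of the Chinese remainder theorem gives $t$ with $x+ty$ primitive. ∎

### 2.2. Presentations of isometries

A *form* is a free $\mathcal O$-module $M$ of finite rank with a sesquilinear map $\chi:M\times M\to\mathcal O$. No symmetry is assumed. The form is *unimodular* if its Gram matrix is invertible over $\mathcal O$. Its determinant is then defined up to factors $\bar\epsilon\epsilon$ with $\epsilon\in\mathcal O^\times$, and we call $M$ *special* if this determinant is $1$. A basis $\alpha_1,\dots,\alpha_s$ is *triangular* (or semiorthonormal) if
$$\chi(\alpha_i,\alpha_i)=1,\qquad \chi(\alpha_i,\alpha_l)=0\quad(i<l).$$

The next definition is an integral version of G. E. Wall's parametrization of isometries [GW]. See [MP] for the theory over fields.

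**Definition.** A *presentation* is a unimodular form $M$ with a linear map $j:M\to L$ such that
$$\langle jm,jm'\rangle=\chi(m,m')-q\,\overline{\chi(m',m)} .$$
For $x\in L$, let $n_x\in M$ be the unique vector with $\chi(m,n_x)=\langle jm,x\rangle$ for all $m\in M$. We say that $M$ *presents* the map $w_M(x)=x-j(n_x)$.

**Lemma 2.3.** *Let $M$ be a presentation.*

1. *If $M=M_1\oplus M_2$ and $\chi(M_1,M_2)=0$, then $w_M=w_{M_2}w_{M_1}$. Any two presentations can be glued into one of this kind.*
2. *If $\alpha_1,\dots,\alpha_s$ is a triangular basis, then $w_M=t_{j\alpha_s}\cdots t_{j\alpha_1}$. Every reflection factorization arises in this way.*
3. *We have $\operatorname{rank}M-2\operatorname{rank}\ker j\le\operatorname{cdf}(w_M)\le\operatorname{rank}M$.*
4. *Let $z\in\ker j$ be primitive with $\chi(z,z)=0$, and put $z^\perp=\ker\chi(z,\cdot)$. Then $M'=z^\perp/\mathcal Oz$ also presents $w_M$, and $\det M=-q\det M'$.*

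*Proof.* (1) Write $n_x=n_1+n_2$ with $n_i\in M_i$. Testing against $M_1$ gives $x-jn_1=w_{M_1}x$. For $m\in M_2$ we have $\chi(m,n_1)=\langle jm,jn_1\rangle$, and so $\chi(m,n_2)=\langle jm,w_{M_1}x\rangle$. This proves the formula. To glue two presentations, set $\chi(m_1,m_2)=0$ and $\chi(m_2,m_1)=\langle jm_2,jm_1\rangle$.

(2) A rank one presentation with $\chi(\alpha,\alpha)=1$ presents $t_{j\alpha}$. Now apply (1).

(3) Since $L$ is nondegenerate, $x\mapsto n_x$ has the same rank as $j$. The composite of these two maps is $1-w_M$.

(4) Since $jz=0$, we have $\chi(m,z)=q\,\overline{\chi(z,m)}$, so $\chi$ descends to $M'$. Choose $y$ with $\chi(z,y)=1$. In a basis consisting of $z$, a lifted basis of $M'$, and $y$, expansion of the Gram determinant gives $\det M=-q\det M'$. Finally $\chi(z,n_x)=0$, so every $n_x$ lies in $z^\perp$ and $M'$ presents the same map. ∎

We call the operation in (4) *surgery*.

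## 3. Triangular bases

Over $\mathbb Z$, triangular bases are subject to delicate obstructions; see [Via] for the Euler forms of surfaces. We show that all obstructions except the determinant vanish in large rank, provided the form contains the following configuration.

**Definition.** A *$k$-pin* in a unimodular form $M$ is a tuple $e=(e_1,\dots,e_k)$ with $\chi(e_i,e_l)=0$ for all $i,l$, such that the linear maps
$$\lambda(m)=\big(\chi(e_i,m)\big)_i,\qquad \rho(m)=\big(\overline{\chi(m,e_i)}\big)_i$$
define a surjection $(\lambda,\rho):M\to\mathcal O^k\oplus\mathcal O^k$.

**Theorem 3.1.** *A special form with a $3$-pin and of rank at least $3\nu+13$ has a triangular basis. If $\mathcal O=\mathbb Z$, rank $157$ suffices, and the basis can be chosen so that each of its vectors $\alpha$ satisfies $\chi(y,\alpha)-\chi(\alpha,y)=1$ for some $y\in M$.*

For a form with a $k$-pin, put
$$E=\mathcal Oe_1+\dots+\mathcal Oe_k,\qquad P=\ker\lambda\cap\ker\rho,\qquad C=\ker\lambda .$$
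Then $E\subseteq P\subseteq C$ are free direct summands of $M$. Here $E$ has rank $k$ and $P$ has corank $2k$. For $d\in\mathcal O^k$ write $e_d=\sum d_ie_i$, so that
$$\chi(e_d,m)=d^*\lambda(m),\qquad \chi(m,e_d)=\rho(m)^*d .$$

### 3.1. Removing one vector

Call $a\in M$ *admissible* if $\rho(a)=0$, the vector $\lambda(a)$ is primitive, and $\chi(a,P)=\mathcal O$. A *pivot* is an admissible vector $\alpha$ with $\chi(\alpha,\alpha)=1$.

Adding $e_d$ to an admissible vector $a$ preserves admissibility, the vector $\lambda(a)$, and the restriction of $\chi(a,\cdot)$ to $C$. Moreover,
$$\chi(a+e_d,a+e_d)=\chi(a,a)+d^*\lambda(a).\tag{3.1}$$
Hence $a+E$ contains a pivot.

For a pivot $\alpha$, put $M_\alpha=\ker\chi(\alpha,\cdot)$. Then $M=\mathcal O\alpha\oplus M_\alpha$, and $M_\alpha$ is unimodular with the same determinant as $M$. The tuple $e$ is still a pin in $M_\alpha$. Indeed, choose $z\in P$ with $\chi(\alpha,z)=1$. For any $m$, the vector $m-\chi(\alpha,m)z$ lies in $M_\alpha$ and has the same image as $m$ under $(\lambda,\rho)$.

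**Lemma 3.2.** *Let $M$ have rank $s$ and a $k$-pin, where $k\ge2$.*

1. *If $s>3k$, then $M$ has a pivot.*
2. *If $k=3$ and $s\ge14$, then every primitive $\xi\in\mathcal O^3$ equals $\lambda(\alpha)$ for some pivot $\alpha$.*

*Proof.* By (3.1), it is enough to find admissible vectors.

(1) Choose $z\in P$ that is primitive modulo $E$. By unimodularity, some $a_0$ has $\rho(a_0)=0$ and $\chi(a_0,z)=1$. Put $B=\{a\in\ker\rho:\chi(a,z)=0\}$. Then $\mathcal O\lambda(a_0)+\lambda(B)=\lambda(\ker\rho)=\mathcal O^k$. Lemma 2.2 gives $a\in a_0+B$ with $\lambda(a)$ primitive, and this $a$ is admissible.

(2) Choose $a_0$ with $\lambda(a_0)=\xi$ and $\rho(a_0)=0$. As $P$ has corank $6$, its Gram matrix has rank at least $s-12\ge2$ modulo every prime. Applying Lemma 2.2 in the dual of $P$ gives $z\in P$ with $\chi(a_0+z,P)=\mathcal O$. ∎

### 3.2. The last $3k$ vectors

Suppose that $M$ has rank $3k$, so that $P=E$. Extend $e$ to a basis $e,f,g$, where the $k$-tuples $f$ and $g$ map to the standard basis of $\mathcal O^k\oplus\mathcal O^k$. The Gram matrix is
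$$\begin{pmatrix}0&I&0\\0&*&X\\ I&*&*\end{pmatrix}.$$
The block $X=X(M)=\chi(f,g)$ does not depend on the choice of $f$ and $g$, and $\det M=\det X$.

Adding vectors of $E$ to $f$ changes $\chi(f,f)$ arbitrarily, so we may assume $\chi(f,f)=I$. Replace $g$ by $g-fX$. Then $\chi(f,e)=\chi(f,g)=0$, and the span of $e,g$ has Gram matrix
$$\begin{pmatrix}0&-X\\ I&Y\end{pmatrix}\tag{3.2}$$
for some $Y$. We have no control over $Y$, so we aim for a value of $X$ that makes $Y$ irrelevant. Put
$$U_-=\begin{pmatrix}1&0&0\\1&1&0\\0&1&1\end{pmatrix},\qquad U_+=\begin{pmatrix}1&-3&1\\0&1&0\\0&0&1\end{pmatrix},\qquad G=U_-U_+ .$$
The characteristic polynomial of $G$ is $t^3-t-1$, which takes the value $-1$ at $t=\pm1$.

**Lemma 3.3.** *If $k=3$, $M$ has rank $9$ and $X(M)=G$, then $M$ has a triangular basis.*

*Proof.* Consider the additive map $\sigma(A)=A^*G$ on $3\times3$ matrices over $\mathcal O$. We have $\sigma^2(A)=G^{T}AG$. Thus $1-\sigma^2$ is given by an integer matrix with eigenvalues $1-\gamma_a\gamma_b$, where $\gamma_1,\gamma_2,\gamma_3$ are the eigenvalues of $G$. These are all algebraic units, because the $1\pm\gamma_a$ are units and $\gamma_1\gamma_2\gamma_3=1$. So $1-\sigma^2$ is bijective, and $1-\sigma$ is surjective.

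Replacing $g$ by $g+eA$ in (3.2) replaces $Y$ by $Y+A-A^*G$. We may therefore assume $Y=U_+$. Set $e'=e-gU_+^{-1}$. Then $\chi(g,e')=0$ and $\chi(e',e')=GU_+^{-1}=U_-$. Hence
$$f_1,f_2,f_3,\ g_3,g_2,g_1,\ e'_1,e'_2,e'_3$$
is a triangular basis. ∎

### 3.3. Revising the pivots

Let $M$ and $M'$ be forms with $3$-pins. Suppose that their submodules $C$ are identified by an isometry that matches the pins. Their submodules $P$ are then identified as well.

Every linear functional on $C$ is $\chi(a,\cdot)$ for some $a\in M$, unique modulo $E$, and likewise in $M'$. Say that $a\in M$ and $a'\in M'$ *correspond* if they induce the same functional on $C$. Correspondence is a linear isomorphism $M/E\to M'/E$ that preserves $\rho$ and is the identity on $P/E$.

In both forms, $\lambda$ identifies $\ker\rho/P$ with $\mathcal O^3$. So there is a unique $h\in\mathrm{GL}_3(\mathcal O)$ such that
$$\lambda(a')=h\,\lambda(a)\qquad\text{whenever $a,a'$ correspond and }\rho(a)=0 .$$
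We call $M'$ an *$h$-twist* of $M$. In rank $9$ the tuple $g$ lies in $C$ and can be used for both forms, so
$$X(M')=(h^{-1})^*X(M).\tag{3.3}$$

The next lemma is the key step. It changes the twist by a transvection while keeping the two submodules $C$ identified.

**Lemma 3.4.** *Let $M'$ be an $h$-twist of $M$, let $\alpha$ be a pivot of $M$, and put $\xi=\lambda(\alpha)$. Let $\psi$ be any linear functional on $\mathcal O^3$ with $\psi(\xi)=0$. Then $M'$ has a pivot $\alpha'$ such that $M'_{\alpha'}$ is an $h(I-\xi\psi)$-twist of $M_\alpha$.*

*Proof.* The vectors corresponding to $\alpha$ are admissible, and $\lambda$ takes the value $h\xi$ on them. By (3.1), one of them is a pivot $\alpha'$. In both $M_\alpha$ and $M'_{\alpha'}$, the kernel of $\lambda$ is $C_\alpha=C\cap\ker\chi(\alpha,\cdot)$. Hence $M'_{\alpha'}$ is an $h'$-twist of $M_\alpha$ for some $h'$.

Let $b\in M_\alpha$ satisfy $\rho(b)=0$, and let $b'\in M'$ correspond to $b$. The vector $b'-\chi(\alpha',b')\alpha'$ lies in $M'_{\alpha'}$ and induces the same functional on $C_\alpha$ as $b$. Therefore
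$$h'\lambda(b)=h\lambda(b)-\chi(\alpha',b')\,h\xi .$$
It follows that $h'=h(I-\xi\psi_0)$, where the linear functional $\psi_0$ is given by $\psi_0(\lambda(b))=\chi(\alpha',b')$.

Take $z\in P$ with $\chi(\alpha,z)=1$. The choice $b=\alpha-z$, $b'=\alpha'-z$ shows that $\psi_0(\xi)=0$.

If $d^*h\xi=0$, then $\alpha'+e_d$ is another pivot corresponding to $\alpha$. Using it in place of $\alpha'$ replaces $\psi_0$ by $\psi_0+d^*h$. Since $\psi-\psi_0$ vanishes at $\xi$, we may take $d^*=(\psi-\psi_0)h^{-1}$. ∎

*Proof of Theorem 3.1.* Use Lemma 3.2 to remove pivots $\alpha_1,\dots,\alpha_m$ in succession, leaving a form $M_m$ of rank $9$. The first $3\nu$ pivots are taken in forms of rank at least $14$. For these we can arrange that $\xi_i=\lambda(\alpha_i)$ runs cyclically through the three standard basis vectors.

Since $M_m$ is special, we may rescale $e_1$ by a unit so that $\det X(M_m)=1$. This changes $\xi_1,\dots,\xi_{3\nu}$ only by unit factors.

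Now begin again with $M'=M$ and $h=I$, and apply Lemma 3.4 along $\alpha_1,\dots,\alpha_m$. For any functionals $\psi_i$ with $\psi_i(\xi_i)=0$, this gives successive pivots $\alpha'_1,\dots,\alpha'_m$ of $M$. The remaining form $M'_m$ is a twist of $M_m$ by
$$h=(I-\xi_1\psi_1)\cdots(I-\xi_m\psi_m).$$
Each of the first $\nu$ blocks of three factors can be made equal to any elementary matrix, and the other factors can be made trivial. By Theorem 2.1, $h$ can be any element of $\mathrm{SL}_3(\mathcal O)$. By (3.3), we can choose it so that $X(M'_m)=G$. Then $\alpha'_1,\dots,\alpha'_m$, followed by the basis of Lemma 3.3, is a triangular basis of $M$.

For $\mathcal O=\mathbb Z$ we have $3\nu+13=157$. For the pivots and the $f_i$, the required vector $y$ can be found in $E$. For the last six vectors it exists because $\chi-\chi^T$ is unimodular on their span, by (3.2) and $\det(I+G)=1$. ∎

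## 4. Upper bounds

### 4.1. Adding a pin

Let $M$ be a presentation, and let $u_1,\dots,u_k\in L$ satisfy $\langle u_i,u_l\rangle=0$ for all $i,l$. Define a presentation $M_1$ with basis $e_1,z_1,\dots,e_k,z_k$ by
$$\chi(e_i,z_i)=1,\qquad\chi(z_i,e_i)=q,\qquad je_i=u_i,\qquad jz_i=0,$$
all other Gram entries being zero. Surgery on the $z_i$ shows that $M_1$ presents the identity.

Glue $M_1$ to $M_2=M$ as in Lemma 2.3(1). We call the result the *stabilization* of $M$ along the $u_i$. It presents $w_M$, its rank is larger by $2k$, and its determinant is multiplied by $(-q)^k$.

**Lemma 4.1.** *If $m\mapsto(\langle u_i,jm\rangle)_i$ maps $M$ onto $\mathcal O^k$, then $e$ is a $k$-pin in the stabilization.*

*Proof.* On $M$, the map $\lambda$ vanishes and $\rho(m)=-\bar q\,(\langle u_i,jm\rangle)_i$ is surjective. On the span of the $z_i$, the map $\lambda$ is surjective. ∎

**Proposition 4.2.** *Suppose that $L\supseteq H^3$. Let $M$ be a presentation of rank $s$ whose determinant is a power of $-q$. Then $w_M$ is a product of at most $s+c$ reflections, where $c$ depends only on $q$. If $q=-1$, it is a product of at most $\max\{s+12,158\}$ reflections.*

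*Proof.* Let $u_i,v_i$ be the standard basis of $H^3$. Stabilize first along $v_1,v_2,v_3$ and then along $u_1,u_2,u_3$. By Lemma 4.1, the result has a $3$-pin, and its rank is $s+12$. Next stabilize along zero vectors until the form is special and has rank at least $3\nu+13$. The pin remains a pin.

Theorem 3.1 gives a triangular basis, whose images under $j$ have norm $1-q$. They are primitive: this is automatic if $q\ne1$, and follows from the last clause of Theorem 3.1 if $q=1$. Lemma 2.3(2) finishes the proof. ∎

### 4.2. Short presentations

**Proposition 4.3.** *Every $w\in W(L)$ has a presentation of rank at most $\operatorname{cdf}(w)+c'$ whose determinant is a power of $-q$. Here $c'$ depends only on $q$. If $q=-1$, then $w$ has a special presentation of rank $\operatorname{cdf}(w)$ with $j$ injective.*

*Proof.* If $q\neq1$, reflections have finite order, so Lemma 2.3(2) gives a special presentation of $w$. If $q=1$, then $t_\alpha^{-1}$ is presented by the rank one form $(-1)$, and gluing gives a presentation of determinant $\pm1$. In all cases $\chi(x,y)=q\,\overline{\chi(y,x)}$ on $\ker j$.

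If $q=-1$, then $\chi$ is alternating on $\ker j$. We perform surgery until $j$ is injective and apply Lemma 2.3(3).

Suppose that $q\ne-1$. Then $(1+\bar q)\chi$ is Hermitian on $\ker j$ (symmetric if $q=1$), so it has a signature at each infinite place of $K$. Call a presentation *null* if $j=0$. Adding a null presentation as an orthogonal summand does not change $w$.

We claim that, for each vector of signs indexed by the infinite places, some positive multiple of it is the signature vector of a special null presentation. For $q=1$, take the forms $\pm I_2$. Otherwise $K$ is a CM field. Choose $a$ in its maximal real subfield with the given signs.

The Hermitian space $\operatorname{diag}(a,a,a,a)$ is hyperbolic at every finite place, since its determinant is a norm. After dividing the form by $1+\bar q$, it therefore contains at each finite place a unimodular lattice, made of two blocks $\left(\begin{smallmatrix}0&1\\q&0\end{smallmatrix}\right)$. Modifying the standard lattice at finitely many places gives a projective unimodular lattice. A sum of copies of it is free, because the class group is finite. If this sum has rank $n$, its determinant $\delta$ satisfies $\delta^2=q^n\bar\delta\delta$. So a further multiple is special, and the claim follows.

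By the claim, we can add null presentations until all signatures on $\ker j$ are bounded in terms of $q$. Surgery preserves these signatures. By the Hasse–Minkowski theorem, $\ker j\otimes K$ contains a totally isotropic plane whenever its dimension exceeds a bound depending only on $q$. Such a plane meets $M$ in a direct summand of rank $2$, which contains a primitive vector. So surgery can continue until $\ker j$ has bounded rank. Lemma 2.3(3) then bounds the rank of $M$. ∎

*Proof of Theorem 1.1 and Theorem 1.2(1).* Combine Propositions 4.2 and 4.3. ∎

For the rest of this section and the next, $L$ is an even lattice. We regard injective presentations as sublattices of $L$.

*Proof of Theorem 1.2(2).* Put $r=\operatorname{cdf}(w)$. By part (1) we may assume $r\ge18$. Let $N\subseteq L$ be a special presentation of $w$ of rank $r$, and extend $\chi$ to $N_{\mathbb Q}$. We first replace $N$ by a presentation containing a large direct summand of $L$, using a variant of Kneser's neighbor construction.

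Since $L$ is even, there is an integral bilinear form $\chi_0$ on $L\cap N_{\mathbb Q}$ with $\chi_0(x,x)=Q(x)$. The form $\chi-\chi_0$ is alternating, so it vanishes on a subspace of dimension at least $r/2$. Let $Y$ be the intersection of this subspace with $L$. Then $\chi$ is integral on $Y$. Put
$$N_Y=\{n\in N:\chi(Y,n)\subseteq\mathbb Z\},\qquad N'=Y+N_Y .$$
The form $\chi$ is integral on $N'$, because $\chi(y,n)+\chi(n,y)=\langle y,n\rangle$ is an integer. Since $N_Y$ is the right dual of $N+Y$, and $Y\cap N=Y\cap N_Y$, we have
$$[N:N_Y]=[N+Y:N]=[Y:Y\cap N]=[N':N_Y].$$
Thus $N'$ is special. It presents $w$, since $n_x$ depends only on the rational form.

Write $L=H^3\perp L_0$. Then $Y_0=Y\cap L_0$ is a direct summand of the unimodular lattice $L_0$, of rank at least $3$. Choose $x_1,x_2,x_3\in L_0$ such that $y\mapsto(\langle x_i,y\rangle)_i$ maps $Y_0$ onto $\mathbb Z^3$. The vectors
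$$u_i'=u_i+x_i-Q(x_i)v_i-\sum_{l<i}\langle x_i,x_l\rangle v_l$$
are isotropic and mutually orthogonal, and they pair with $Y_0$ as the $x_i$ do.

By Lemma 4.1, stabilizing $N'$ along the $u_i'$ gives a special presentation of rank $r+6$ with a $3$-pin. If necessary, stabilize along zero vectors to reach rank $157$ or $158$. Now apply Theorem 3.1 and Lemma 2.3(2). ∎

### 4.3. The case of equality

Under the hypotheses of Theorem 1.3, a pin is present without any stabilization.

**Lemma 4.4.** *Let $\chi$ be an integral bilinear form on $\mathbb Z^n$. Suppose that $\chi+\chi^T$ is indefinite, and that $\chi+\chi^T$ and $\chi-\chi^T$ have rank at least $7$ modulo every prime. Then there is a vector $e$ with $\chi(e,e)=0$ such that $m\mapsto(\chi(e,m),\chi(m,e))$ maps onto $\mathbb Z^2$.*

*Proof.* Write $\langle\ ,\ \rangle=\chi+\chi^T$. An indefinite even lattice contains $H$ if its rank exceeds the minimal number of generators of its discriminant group by at least $3$ [Nik, Cor. 1.13.5]. Applying this modulo the radical gives a hyperbolic pair $u,v$. For $x\in\{u,v\}^\perp\cong\mathbb Z^{n-2}$, put
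$$e(x)=u+x-\chi(x,x)v .$$
Then $\chi(e(x),e(x))=0$.

Over a field, call $x$ *bad* if $\chi(e(x),\cdot)$ and $\chi(\cdot,e(x))$ are linearly dependent. This means that $e(x)\in\ker(a\chi+b\chi^T)$ for some $[a:b]\in\mathbb P^1$. Each matrix $a\chi+b\chi^T$ has rank at least $4$. This is clear if $a+b=0$, and otherwise its sum with its transpose has rank at least $7$.

The map $x\mapsto e(x)$ is injective and lands in the affine hyperplane $\langle v,\cdot\rangle=1$, which meets each of these kernels in dimension at most $n-5$. So over $\mathbb F_p$ there are at most $(p+1)p^{n-5}<p^{n-2}$ bad points. Over $\overline{\mathbb Q}$, the bad locus has codimension at least $2$.

Choose an integer point $x_0$ that is not bad over $\overline{\mathbb Q}$. It is bad modulo only finitely many primes. Choose an integer vector $y$ such that $x_0+y$ is not bad modulo any of these, and such that the line $x_0+\overline{\mathbb Q}\,y$ misses the bad locus. This is possible because the second condition holds outside a proper subvariety, and congruence classes are Zariski dense.

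Along this line, the $2\times2$ minors of the two functionals are polynomials in $\mathbb Z[t]$ with no common root. The ideal they generate therefore contains a nonzero integer $D$. Modulo each prime dividing $D$, one of $t=0$ and $t=1$ is not bad. The Chinese remainder theorem gives an integer $t$ at which the minors are coprime, and we take $e=e(x_0+ty)$. ∎

*Proof of Theorem 1.3.* Let $N\subseteq L$ be a special presentation of $w$ of rank $\operatorname{cdf}(w)$, so that $N_{\mathbb Q}=\operatorname{Mov}(w)$. For $m,x\in N$, the definition of $w_N$ gives $\chi(m,wx)=-\chi(x,m)$. Hence
$$\chi(m,x)\pm\chi(x,m)=\chi\big(m,(1\mp w)x\big).$$
The characteristic polynomials of $w$ on $L$ and on $N$ differ by a power of $t-1$. So both forms $\chi\pm\chi^T$ have rank at least $15$ modulo every prime.

Apply Lemma 4.4 to obtain $e_1$, and pass to the common kernel of $\chi(e_1,\cdot)$ and $\chi(\cdot,e_1)$. This lowers the ranks modulo each prime by at most $4$, and the numbers of positive and negative squares by at most $2$. We can therefore repeat the step twice, obtaining $e_2$ and $e_3$. The resulting triple is a $3$-pin in $N$. Theorem 3.1 and Lemma 2.3(2) complete the proof. ∎

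## 5. Sharpness

### 5.1. The constant

*Proof of Theorem 1.2(3).* Let $N\subseteq H^r$ be the span of $u_1,\dots,u_r$, with a unimodular alternating form $\chi$. This is a special presentation. By Proposition 4.2, $w=w_N$ lies in $W(H^r)$. Its moved space $N_{\mathbb Q}$ has dimension $r$ and equals its own orthogonal complement.

Suppose that $w$ is a product of $s<r+4$ reflections. Taking determinants shows that $s$ is even, so $s\le r+2$. Let $V$ be the rational span of the roots. Lemma 2.3(3) gives $2\dim V-s\le r$, so $\dim V\le r+1$. Since $V$ contains $N_{\mathbb Q}$ and a root, we have $\dim V=r+1$. The quotient of $V$ by its radical is thus a rational hyperbolic plane.

Two of the roots, say $\alpha$ and $\beta$, span this quotient. Then $\langle\alpha,\beta\rangle^2-4$ is a nonzero square, which is impossible for an integer $\langle\alpha,\beta\rangle$. ∎

### 5.2. Fewer hyperbolic planes

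**Proposition 5.1.** *There is an absolute constant $c$ with the following property. Let $L=H^2\perp L_0$ be even, and suppose that some $y,y'\in L_0$ satisfy $Q(y)=\pm1$ and $\langle y,y'\rangle=1$. Then $\ell_R\le\operatorname{cdf}+c$ on $W(L)$.*

*Proof.* Let $w$ have codimension $r$. Stabilize the presentation of Proposition 4.3 along $v_1,v_2$ and then along $u_1,u_2$. This gives a special presentation of rank $r+8$ with a $2$-pin satisfying $je_i=u_i$. Remove pivots until the rank is $6$, and then remove $f_1,f_2$ as in Section 3.2. It follows that $w$ is the product of an element $w'$ and $r+4$ reflections, where $w'$ has a presentation of the form (3.2) with $X\in\mathrm{SL}_2(\mathbb Z)$.

Put $\Pi=\mathbb Zu_1+\mathbb Zu_2$. For $x\in\Pi^\perp$, (3.2) forces $n_x\in E$. So $w'$ preserves $\Pi$ and acts trivially on $\Pi^\perp/\Pi$. On $\Pi$ it acts by $X^T$. It remains to bound the length of such an isometry.

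For $u$ isotropic and $a\perp u$, the Eichler transvection is
$$\tau(u,a):x\mapsto x-\langle a,x\rangle u+\langle u,x\rangle a-Q(a)\langle u,x\rangle u .$$
It is additive in $a$ and trivial for $a=u$. If $a$ is a root, it equals $t_at_{a+u}$ [GHS, §3.1].

Let $u$ be one of the four basis vectors of $H^2$, and let $u',v'$ be the basis of the other plane. For $x\in L_0$, the vector $\beta(x)=u'+x+(1-Q(x))v'$ is a root, and
$$\beta(y)+\beta(ny')-\beta(y+ny')-\beta(0)=nv' .$$
The same holds with $u'$ and $v'$ exchanged. Hence every vector of $\mathbb Zu'+\mathbb Zv'+L_0$ is a sum of nine roots, and $\ell_R(\tau(u,a))\le18$ for all $a\perp u$.

The spin group of $H^2\perp\mathbb Zy$ is the Chevalley group $\mathrm{Sp}_4$, and its root elements act on $L$ as transvections of this kind. By Tavgen's theorem [Tav], every element of $\mathrm{Sp}_4(\mathbb Z)$ is a product of boundedly many root elements. So $\ell_R$ is bounded by an absolute constant on the group generated by $\tau(u_1,v_2)$ and $\tau(u_2,v_1)$. This group acts as $\mathrm{SL}_2(\mathbb Z)$ on $\Pi$ and trivially on $L_0$.

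We may therefore assume that $w'$ fixes $\Pi$ pointwise. Let $a_i$ be the $L_0$-component of $w'v_i$. Then $w'x=x-\sum_i\langle a_i,x\rangle u_i$ for $x\in L_0$, so $w'$ agrees with $\tau(u_1,a_1)\tau(u_2,a_2)$ on $\Pi^\perp$. An isometry that fixes $\Pi^\perp$ pointwise has the form $\tau(u_1,nu_2)$. Thus $w'$ is a product of three transvections, each of length at most $18$. ∎

*Proof of Theorem 1.4.* If $L$ is definite, then $W(L)$ is a finite Weyl group, possibly trivial, and Carter's lemma applies.

If the Witt index is at least $2$, then $L=H^2\perp L_0$, where $L_0$ is a nonempty sum of copies of $H$ and $\pm E_8$. Proposition 5.1 applies.

For Witt index $1$ we use a standard argument. The image of $W(L)$ in the isometry group of hyperbolic space is a nontrivial normal subgroup of a lattice, so it is discrete and non-elementary. Such a group has a nonzero homogeneous quasimorphism $\phi$ [BF, Thm. 7]. It vanishes on reflections, since they have finite order. Hence $|\phi(w)|$ is at most $\ell_R(w)$ times the defect of $\phi$, and $\ell_R$ is unbounded. ∎

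## 6. Further comments and questions

### 6.1. The two partial orders

Let $L$ be an even lattice. As in [LW], each of the functions $f=\ell_R$ and $f=\operatorname{cdf}$ orders $W(L)$ by the rule $x\le_f w\iff f(x)+f(x^{-1}w)=f(w)$. The equality in Theorem 1.3 does not force the two intervals below $w$ to agree.

**Proposition 6.1.** *If $w$ satisfies the hypotheses of Theorem 1.3, then $[\mathrm{id},w]_{\ell_R}\subsetneq[\mathrm{id},w]_{\operatorname{cdf}}$.*

*Proof.* We have $\ell_R(w)=\operatorname{cdf}(w)$. By the subadditivity argument of [LW, Prop. 3.2], this gives the inclusion, and also $\ell_R=\operatorname{cdf}$ on $[\mathrm{id},w]_{\ell_R}$.

Let $N$ be the presentation with a $3$-pin from the proof of Theorem 1.3. The $e_i$ are isotropic and mutually orthogonal, and $(\langle e_i,\cdot\rangle)_i=\lambda+\rho$ is surjective. Since $L$ is even, it contains $H^3$.

Choose $f_1,f_2\in\ker\rho$ that $\lambda$ maps to two standard basis vectors. Adjust them by vectors of $E$ so that their Gram matrix is $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Their span presents an element $x$, which lies in $W(L)$ by Proposition 4.2. Lemma 2.3(1) and (3) give $\operatorname{cdf}(x)+\operatorname{cdf}(wx^{-1})=\operatorname{cdf}(w)$, so $x\le_{\operatorname{cdf}}w$. But $\operatorname{Mov}(x)$ contains no root, so $\ell_R(x)>\operatorname{cdf}(x)$. ∎

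### 6.2. Other rings of integers

For $q=-1$, the proof of Theorem 1.1 works over the ring of integers of any number field, with the trivial involution and with all vectors of norm $2$ counted as roots. The only change is that surgery may stop when $\ker j$ has rank $1$. The constant $\nu$ can be chosen independently of the field [KPV, Thm. A]. So one absolute constant bounds $\ell_R-\operatorname{cdf}$ for all orthogonal lattices containing $H^3$ over all such rings.

### 6.3. Open questions

Theorem 1.2 shows that the best bound on $\ell_R-\operatorname{cdf}$, for even unimodular lattices containing $H^3$ and elements of large codimension, is either $4$ or $6$. We have not determined which. The threshold $157$ comes from Theorem 2.1, and we have not tried to optimize it. It would also be interesting to have an exact formula for $\ell_R(w)$ when the hypotheses of Theorem 1.3 fail.
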